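\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\oo{\mathcal O}
\newcommand\UU{\mathcal U}
\newcommand\BB{\mathcal B}
\newcommand\VV{\mathcal V}
\newcommand\WW{\mathcal W}
\newcommand\EE{\mathcal E}
\newcommand\KK{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Hyperk\"ahler manifolds and Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double EPW quartics are the case $n=2$ of a series of $19$-dimensional families of hyper-K\"ahler manifolds of type $K3^{[n]}$ with two Lagrangian fibrations. For every $n$ and every member, we prove that the polarization of Beauville degree $4$ defines a double cover of a subvariety of a cone over $\PP^n\times\PP^n$. This subvariety is projectively normal exactly when $n\le 3$. For $n=2$ it is always an EPW quartic section. For $n=3$ a unique quartic section of the cone is singular along it. We construct the general sixfold from a linear section of a Coble quartic, and deduce that the family of sixfolds is unirational.
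\end{abstract}

\maketitle
\tableofcontents

A hyper-K\"ahler, or IHS, manifold is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. We consider those of type $K3^{[n]}$, $n\ge2$, and write $q$ for the Beauville form.

Iliev, G.~Kapustka, M.~Kapustka and Ranestad associate to a Lagrangian subspace $\bar A$ of an $18$-dimensional symplectic space a degeneracy locus $D_1^{\bar A}$ in the cone over $\PP^2\times\PP^2$, called an EPW quartic section. For generic $\bar A$ they prove that it has a double cover, branched along the next degeneracy locus $D_2^{\bar A}$, which is an IHS fourfold with $q=4$ \cite[Theorem 0.1]{IKKR}. The covering involution has invariant lattice $U(2)$, and $D_1^{\bar A}$ is fibered in Kummer surfaces in two ways. These fourfolds were studied further in \cite{CKKM,Maz}. Involutions with invariant lattice $U(2)$ also occur in higher dimension. Camere, Alberto Cattaneo and Andrea Cattaneo classified their families for $n\le5$ and described generic members as moduli spaces of twisted sheaves \cite{CCC}.

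Our purpose is to extend the projective model of \cite{IKKR} to all dimensions, with no genericity assumption. Let $\UU_n$ be the moduli space of triples $(X,h_1,h_2)$, where $X$ is of type $K3^{[n]}$ and $h_1,h_2$ are nef line bundles such that
\[
q(h_1)=q(h_2)=0,\qquad q(h_1,h_2)=2,\qquad h=h_1+h_2\ \text{ is ample}.
\]
Thus $q(h)=4$. The space $\UU_n$ is nonempty of pure dimension $19$ (Remark \ref{exist}).

\subsection{Double covers and degeneracy loci}
Let $\mathcal C_n\subset\PP^{\binom{n+3}{3}-1}$ be the cone over the Segre variety $\PP^n\times\PP^n$ whose vertex is a linear space of dimension $\binom{n+1}{3}-1$. Let $\mathcal C_n^\circ$ be the complement of the vertex.

\begin{thm}\label{main}
For every $n\ge2$ and every $X\in\UU_n$, the system $|h|$ defines a finite morphism $\varphi\colon X\to D$ of degree two onto a subvariety $D\subset\mathcal C_n^\circ$ of degree $2^{n-1}(2n)!/n!$. The covering involution $\iota$ is antisymplectic with invariant lattice $U(2)$. The variety $D$ is projectively normal if and only if $n\le3$. In particular $D\simeq X/\iota$ for $n\le3$.
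\end{thm}

\begin{cor}\label{det}
For every $X\in\UU_n$, the quotient $X/\iota$ is the normalization of a determinantal hypersurface section of degree $2^{n-1}n!$ of the cone over $\PP^n\times\PP^n$ with vertex a point. For even $n$ this section is a symmetric, hence Lagrangian, degeneracy locus.
\end{cor}

\subsection{Relation to Kummer surfaces and threefolds}
When $n\le3$, the variety $D$ is fibered in two ways in Kummer varieties embedded by $|2\Theta|$, and it is determined by one quartic equation.

\begin{thm}\label{quartic}
\begin{enumerate}
\item For every $X\in\UU_2$ we have $D=D_1^{\bar A}$ for some Lagrangian $\bar A$, and $\varphi$ is branched along $D_2^{\bar A}$.
\item For every $X\in\UU_3$ there is a unique quartic section $Y$ of $\mathcal C_3\subset\PP^{19}$ that is singular along $D$. The sixfold $D$, of degree $480$, is the only component of $\operatorname{Sing}(Y\cap\mathcal C_3^\circ)$ that dominates either factor $\PP^3$. For general $X$ it is the whole of this singular locus.
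\end{enumerate}
\end{thm}

The first part implies \cite[Theorem 0.1]{IKKR} by a dimension count (Remark \ref{converse}).

\subsection{Construction via Coble quartics}
Let $C$ be a non-hyperelliptic curve of genus $3$, with theta divisor $\Theta\subset\Pic^2(C)$. The moduli space of semistable rank two bundles on $C$ with trivial determinant is a quartic $\mathcal Q_C\subset|2\Theta|=\PP^7$, the Coble quartic \cite{NR}. In dimension six, a linear section of $\mathcal Q_C$ takes the place of the Lagrangian $\bar A$.

\begin{thm}\label{construction}
Let $C$ be a general curve of genus $3$ and let $\Pi\subset|2\Theta|$ be a general $\PP^3$. There is a unique $X\in\UU_3$ whose first fibration has a fiber $\Pic^2(C)$ on which $|h_2|$ cuts out $\Pi$. It is a moduli space of twisted sheaves on the quartic surface $\Pi\cap\mathcal Q_C$. The general member of $\UU_3$ arises in this way, and $\UU_3$ is irreducible and unirational.
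\end{thm}

\subsection{Methods and limits}
The use of determinantal theta functions to study such linear systems follows O'Grady \cite{OG}. The kernel bundles of Lemma \ref{restrict} are a variant of those of Lazarsfeld \cite{La}. The idea of finding a dual $K3$ surface among the bundles on a curve is due to Mukai \cite{Mu}. Piroddi, R\'ios Ortiz, Rojas and Song proved that a general IHS fourfold of type $K3^{[2]}$ with $q=4$ is the singular locus of a quartic in $\PP^9$ \cite{PRRS}. They also relate quartic equations to deformations, and we use the same principle in Section \ref{singular}.

For $n\ge4$ we prove that $X/\iota$ is the normalization of $D$, but we do not decide whether $D$ is normal. No construction from free parameters exists for $n\ge63$ (Remark \ref{gentype}).

\subsection{Notation}
We write $\PP(V)$ for the space of lines in $V$, and identify line bundles on $X$ with their classes. We use the formulas
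\[
\chi(L)=\binom{q(L)/2+n+1}{n},\qquad L^{2n}=\frac{(2n)!}{2^nn!}\,q(L)^n .
\]
On a $K3$ surface $S$ the Mukai pairing is $((r,\xi,s),(r',\xi',s'))=\xi\xi'-rs'-r's$. Given $b\in H^2(S,\Z)$, we twist sheaves by a $\{\pm1\}$-valued cocycle representing $b$ modulo $2$. The dual of a twisted sheaf is then twisted, and the product of two twisted sheaves is untwisted. With $B=b/2$ and the Chern character of \cite{HS}, we put $v(E)=e^{-B}\mathrm{ch}^B(E)\sqrt{\mathrm{td}_S}$. These vectors lie in the lattice $e^{-B}H^*(S,\Z)$.

\section{Moduli spaces of twisted sheaves}\label{twisted}

The Hodge structure $H^2(X,\Z)$ is the orthogonal complement of a vector $v$ of square $2n-2$ in a natural even unimodular Hodge structure $\tilde\Lambda$ of signature $(4,20)$. We need two facts.
\begin{itemize}
\item[(T)] A Hodge isometry between the second cohomology groups of two manifolds of type $K3^{[n]}$ is induced by an isomorphism if it extends to $\tilde\Lambda$ and takes an ample class to an ample class \cite[Theorems 1.3 and 9.8]{Mar}.
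\item[(A)] Remove from the positive cone the hyperplanes $a^\perp$, where $a\in\tilde\Lambda$ is nonzero and algebraic with $a^2\ge-2$ and $|(a,v)|\le n-1$. The ample cone is a connected component of what remains \cite[Theorem 1]{BHT}.
\end{itemize}
For $X\in\UU_n$ all positive combinations of $h_1$ and $h_2$ are ample. Hence:
\begin{itemize}
\item[(W)] For $a$ as in (A), the numbers $(a,h_1)$ and $(a,h_2)$ are neither both zero nor of opposite signs.
\end{itemize}

\begin{prop}\label{moduli}
Let $X\in\UU_n$. There are a $K3$ surface $S$, a nef class $H$ with $H^2=2n-2$, and $b\in H^2(S,\Z)$ with $bH$ even, such that $X$ is the moduli space of stable twisted sheaves on $S$ with Mukai vector $v$. Here
\[
v=(0,H,0),\qquad h_1=(0,0,-1),\qquad h_2=(2,0,0).
\]
\end{prop}

\begin{proof}
The $h_i$ are primitive: if for instance $h_2=2e$, then $h_1-e$ violates (W). Split off from $\tilde\Lambda$ a hyperbolic plane containing $h_1$. The Hodge structure $h_1^\perp/h_1$ is that of a $K3$ surface $S$, and we choose the identification so that the image $H$ of $v$ is nef. As a lattice $\tilde\Lambda$ is now $H^*(S,\Z)$, with $h_1=(0,0,-1)$ and $h_2=(2,b,b^2/4)=e^B(2,0,0)$ for some $b$. Both $v$ and the period are orthogonal to $h_1,h_2$. So multiplication by $e^{-B}$ identifies $\tilde\Lambda$ with the twisted Mukai Hodge structure and gives the stated vectors. Integrality of $e^B(0,H,0)$ says that $bH$ is even.

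Let $M$ be the moduli space of semistable twisted sheaves with vector $v$, for a polarization $\ell$. A strictly semistable sheaf would have a stable factor with vector $(0,\xi,0)$, where $\xi^2\ge-2$ and $0\le\xi H\le n-1$. This contradicts (W). Therefore $M$ is of type $K3^{[n]}$ and $H^2(M,\Z)=v^\perp\subset\tilde\Lambda$, by \cite{Yo} and \cite[\S6]{BM}. For $t\gg0$ it is also the moduli space of stable objects for the central charge $(e^{it\ell},-)$. The associated ample class \cite[\S\S7, 9]{BM} is a positive multiple of $h_2+t^2\ell^2h_1$. Now (T) gives $X\simeq M$.
\end{proof}

If $G$ is a twisted complex with $v(G)=(r,0,s)$, the class $v(G)\in v^\perp$ is the line bundle on $X$ with fibers $\det R\Gamma(G\otimes^LF)^{-1}$, $F\in X$. In particular $|h_1|$ defines the support map $\pi_1\colon X\to|H|$, a Lagrangian fibration. By symmetry $|h_2|$ defines a Lagrangian fibration $\pi_2$. Put
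\[
V_i=H^0(X,h_i),\qquad P_i=\PP(V_i^\vee)\simeq\PP^n,\qquad f=(\pi_1,\pi_2)\colon X\to P=P_1\times P_2 .
\]
Since $h$ is ample, $f$ is finite and flat, of degree $h_1^nh_2^n=2^nn!$.

The duality $\iota F=\mathcal Ext^1(F,\oo_S)$ preserves $v$ and stability, so it is an involution of $X$. It acts on $v^\perp$ by $(r,\xi,s)\mapsto(r,-\xi,s)$. Hence it is antisymplectic, with invariant lattice $\langle h_1,h_2\rangle=U(2)$.

\begin{rem}\label{exist}
Conversely, if (W) holds for $(S,H,b)$, then $M\in\UU_n$ by the same proof and (A). For example, let $\Pic S=\Z H$ and let $b\perp H$ be primitive and isotropic with $b\not\equiv H$ modulo $2$. The algebraic classes are then $\Z h_1\oplus\Z h_2\oplus\Z v$, and (W) holds. Since $H^1(X,h_i)=0$ (see the proof of Lemma \ref{split}), both fibrations deform with $h_1,h_2$. So $\UU_n$ has pure dimension $19$.
\end{rem}

\begin{lem}\label{curves}
We have $b\not\equiv0,H$ modulo $2$, and $bR$ is odd for every algebraic $(-2)$-class $R\perp H$. The class $H$ is primitive and base point free. For $n\ge3$ it maps $S$ birationally onto a surface $\bar S\subset\PP^n$ with at most nodes.
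\end{lem}

\begin{proof}
If $b\equiv0$, then $h_2$ is not primitive. If $b\equiv H$, then $(1,H/2,(n+3)/4)$ violates (W). If $bR$ is even, then $(0,R,0)$ violates (W).

No $\xi\in\Pic S$ satisfies $\xi^2\ge0$ and $0<\xi H\le n-1$. Indeed, depending on the parity of $b\xi$, either $(0,\xi,0)$ or $(2,\xi,1/2)$ would lie in $\tilde\Lambda$ and violate (W). So $H$ is primitive. By \cite{SD} it is base point free, and for $n\ge3$ it maps $S$ birationally onto a surface with rational double points. Two contracted curves cannot meet, because their sum would be a $(-2)$-class having even product with $b$.
\end{proof}

Choose $\ell$ general and close to $H$, and let $S'$ be the moduli space of $\ell$-semistable twisted sheaves $E$ with $v(E)=h_2$. They are slope semistable for $H$. They are slope stable for $\ell$, since a rank one subsheaf of slope zero would have $c_1=0$, forcing $b\equiv0$. They are locally free, since otherwise $v(E^{\vee\vee})^2\le-4$. Moreover $\det E=\oo_S$, so $E^\vee\simeq E$. By \cite{Yo}, $S'$ is a $K3$ surface with $H^2(S',\Z)=h_2^\perp/h_2$, and the twisted universal bundle $\EE$ on $S\times S'$ defines an equivalence $\Phi$ of twisted derived categories.

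On a smooth curve $C\in|H|$ we trivialize the cocycle, which is possible because $bH$ is even. The fiber $A=\pi_1^{-1}(C)$ becomes $\Pic^{n-1}(C)$. On it $\iota$ acts by $F\mapsto\omega_C\otimes F^{-1}$, and $h|_A=h_2|_A=\oo(2\Theta)$.

\begin{lem}\label{restrict}
For $E\in S'$ and smooth $C\in|H|$, the bundle $E|_C$ is semistable. It is stable if $n\ge3$ and there is no twisted sheaf of rank one on $S$.
\end{lem}

\begin{proof}
Let $L$ be a quotient line bundle of $E|_C$ of degree $d$. The kernel $K$ of $E\to L$ is locally free, with $v(K)=(2,-H,k)$ and $k=n-1-d$. If $K$ is simple, then $v(K)^2\ge-2$ gives $d\ge n/2-1$.

Otherwise $K$ has an endomorphism of rank one. Saturating its kernel or its image, we get a twisted line bundle $K_1\subset K$ with $v(K_1)=(1,\xi,s)$, where $s=\xi^2/2+1$ and $\xi H\ge-(n-1)$. As $K_1\subset E$, we also have $\xi H\le0$. So (W) applies and gives $s\le0$. The inequality $v(K/K_1)^2\ge-2$ reads $k\le n-1+\xi H+2s$. Hence $d\ge0$.
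\end{proof}

\section{The double cover}\label{cover}

\subsection{The linear system}
\begin{lem}\label{split}
The sheaf $\VV=\pi_{1*}\oo(h)$ is isomorphic to $\bigoplus_{j\ge0}\oo(1-j)^{\oplus\binom{n+1}{2j+1}}$, and its formation commutes with base change.
\end{lem}

\begin{proof}
A relatively ample line bundle has no higher direct images under the flat maps $\pi_i$, by Kodaira vanishing. So $\VV$ is locally free and commutes with base change.

Let $0<i<n$ and consider $H^i(\VV(k-1))=H^i(X,kh_1+h_2)$. For $k>0$ it vanishes by Kodaira's theorem. For $k=0$ it vanishes by Bott's formula and the isomorphisms $R^j\pi_{2*}\oo_X\simeq\Omega^j_{P_2}$ of \cite{Mat}. For $k<0$ it is dual to
\[
H^{2n-i}\bigl(P_2,\pi_{2*}\oo(-kh_1-h_2)\bigr)=0,
\]
and this last argument also applies to $i=0$. By Horrocks' criterion $\VV$ is a sum of line bundles. Their degrees are read from
\[
\sum_kh^0(\VV(k-1))\,t^k=\sum_{k\ge0}\binom{2k+n+1}{n}t^k=(1-t)^{-n-1}\sum_j\binom{n+1}{2j+1}t^j.\qedhere
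\]
\end{proof}

We can therefore write $H^0(X,h)=(V_1\otimes V_2)\oplus W$ with $\dim W=\binom{n+1}{3}$. The system $|h|$ defines a finite morphism $\varphi$ to $\mathcal C_n^\circ$, which is the total space of $W^\vee\otimes\oo_P(1,1)$. Let $D$ be its image. All sections of $2\Theta$ are even, so $\varphi\circ\iota=\varphi$.

\begin{prop}\label{two}
The morphism $\varphi\colon X\to D$ has degree two.
\end{prop}

For $n\le3$ this is immediate. Indeed $\VV$ is then globally generated, so $|h|$ restricts to the complete system $|2\Theta|$, which embeds $A/\iota$. For $n\ge4$ the restricted system is incomplete, and we construct sections that separate the orbits of $\iota$.

\subsection{Theta functions}
The determinant of $R\Gamma(E\otimes F)$ gives a section of a line bundle $h_2\boxtimes H'$ on $X\times S'$, which vanishes where $H^0(E\otimes F)\ne0$. The class $H'$ is the image of $\pm v$ in $h_2^\perp/h_2$, so $H'^2=2n-2$. A semistable bundle of rank two and degree zero on a curve has a theta divisor \cite{Ra}. By Lemma \ref{restrict}, our section is thus nonzero on each $X\times\{E\}$. It defines a morphism
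\[
\vartheta\colon S'\to\PP(V_2),\qquad\vartheta^*\oo(1)=H'.
\]

\begin{lem}\label{factor}
Let $n\ge3$ and let $J$ be an abelian variety. Then $\Hom(J,JC)=0$ for very general $C\in|H|$.
\end{lem}

\begin{proof}
Otherwise the images of these homomorphisms give a nonzero subvariation, with finite monodromy, of the variation of Hodge structure $H^1(A,\QQ)$. The restriction $H^2(X,\QQ)\to H^2(A,\QQ)$ has rank one \cite[\S2]{HM}. By the invariant cycle theorem, the variation is irreducible. So all of its monodromy would be finite.

However, a general tangent hyperplane of $\bar S$ cuts out a curve with exactly one node. This node is not separating, since the dualizing sheaf $H|_C$ is globally generated. The Picard--Lefschetz transformation then has infinite order.
\end{proof}

Assume now $n\ge4$. Fix a general $y\in P_2$. The corresponding hyperplane of $\PP(V_2)$ pulls back to a smooth connected curve $C'\subset S'$. Fix next $x=[C]\in P_1$ with $C$ smooth and $\Hom(JC',JC)=0$. Such pairs $(x,y)$ are Zariski dense in $P$.

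For $F\in f^{-1}(x,y)$, the determinant of the two-term complex $\Phi(F)$ is the equation of the smooth curve $C'$. Hence $\Phi(F)=F'[-1]$ for a twisted line bundle $F'$ on $C'$. For each $E\in C'$ the space $H^0(E\otimes F)$ is spanned by one section $s_F$.

\begin{lem}\label{nozero}
For general $E\in C'$ the section $s_F$ has no zero on $C$.
\end{lem}

\begin{proof}
Its zero divisor $Z_E$ defines a rational map $C'\dashrightarrow\Pic(C)$, which is constant by the choice of $C$. Since $H^0(\oo_C(Z_E))\subset H^0(E\otimes F)$ is one-dimensional, the divisor $Z_E$ itself is constant.

Let $p\in C$. The equivalence $\Phi$ takes the surjection $F\to\oo_p$ to a nonzero morphism $F'[-1]\to\EE_p$, where $\EE_p=\EE|_{\{p\}\times S'}$. Its dual is a nonzero map from $\EE_p^\vee$ to the twisted line bundle $\mathcal Ext^1(F',\oo_{S'})$ on $C'$. The fiber of this map at $E$ is the transpose of the evaluation $H^0(E\otimes F)\to(E\otimes F)|_p$. Thus $s_F(p)\ne0$ for general $E$, and the constant divisor is empty.
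\end{proof}

\begin{lem}\label{section}
Let $E\in C'$, $p\in C$, and let $u\colon E\to\oo_p$ be nonzero. There is $z\in H^0(X,h)$ such that, for all $F\in f^{-1}(x,y)$,
\[
z(F)=0\iff u(s_F(p))=0\ \text{ or }\ u(s_{\iota F}(p))=0 .
\]
\end{lem}

\begin{proof}
The sheaf $G=\ker u$ has $v(G)=h$ and sits in a triangle
\[
\oo_p[-1]\xrightarrow{\,i\,}G\xrightarrow{\,j\,}E\xrightarrow{\,u\,}\oo_p .
\]
Since $\Hom(G,E)=\C j$, the map $\Hom(E,\oo_p)\to\Ext^1(G,G)$, $u'\mapsto iu'j$, has kernel $\C u$. By Serre duality there is $\eta\in\Ext^1(G,G)$ such that
\[
c=j\eta i\in\Ext^2(\oo_p,E)\simeq E|_p
\]
spans the kernel of $u$. Let $G_\epsilon$ be the deformation of $G$ over $\C[\epsilon]/(\epsilon^2)$ given by $\eta$. As $H^1(\oo_X)=0$, the determinant of $R\Gamma(G_\epsilon\otimes^LF)$ can be written as $z_0+\epsilon z$ with $z_0,z\in H^0(X,h)$.

Let $F\in f^{-1}(x,y)$ and put $N^k=H^k(G\otimes^LF)$. We have an exact sequence
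\[
0\to\operatorname{Tor}_1(\oo_p,F)\to N^0\to H^0(E\otimes F)\xrightarrow{\,u\,}F|_p\to N^1\to H^1(E\otimes F)\to0,
\]
in which the four terms other than $N^0,N^1$ are one-dimensional. Up to a unit, the determinant at $F$ is that of $\epsilon\eta\colon N^0\to N^1$.

If $u(s_F(p))=0$, then $\dim N^0=2$, so $z(F)=0$. Otherwise $\eta\colon N^0\to N^1$ is the map $\operatorname{Tor}_1(\oo_p,F)\to H^1(E\otimes F)$ induced by $c$. Its Serre dual is the contraction with $c$,
\[
H^0(E^\vee\otimes\iota F)\to\iota F|_p .
\]
Under the symplectic isomorphism $E^\vee\simeq E$, contraction with $c$ is a nonzero multiple of $u$. So $z(F)=0$ exactly when $u(s_{\iota F}(p))=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Let $F_1,F_2\in f^{-1}(x,y)$ with $F_1\ne F_2,\iota F_2$. For general $E\in C'$, Lemma \ref{nozero} realizes the duals of $F_1$, $F_2$ and $\iota F_2$ as line subbundles of $E|_C$. The first is not isomorphic to either of the others, so its fiber at a general point $p$ differs from theirs. Choose $u$ with $u(s_{F_1}(p))=0$. Lemma \ref{section} gives a section with $z(F_1)=0$ and $z(F_2)\ne0$.
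\end{proof}

It follows that $\deg D=h^{2n}/2$. This proves Theorem \ref{main} except for projective normality, which is settled in Sections \ref{first}, \ref{second} and \ref{higher}.

\subsection{The algebra of the cover}
Write $\BB=f_*\oo_X=\BB^+\oplus\BB^-$ for the decomposition under $\iota$. Both summands are locally free of rank $2^{n-1}n!$, and $W\subset H^0(\BB^+(1,1))$. Let $\sigma$ be the symplectic form. Duality for $f$ gives a perfect symmetric pairing
\[
\BB\otimes\BB\to\omega_P,\qquad\langle g,g'\rangle=\operatorname{Tr}(gg'\sigma^n).
\]
For even $n$ the form $\sigma^n$ is invariant, so the pairing is perfect on $\BB^-$.

\begin{proof}[Proof of Corollary \ref{det}]
By Proposition \ref{two}, a general $z\in W$ separates the orbits in a general fiber of $f$. So $(f,z)$ maps $X/\iota$ finitely and birationally onto a hypersurface in the total space of $\oo_P(1,1)$. Let $t$ be the tautological coordinate. The hypersurface is the degeneracy locus of $t-z\colon\BB^-\to\BB^-(1,1)$. For even $n$ this map is self-adjoint for the pairing above.
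\end{proof}

\begin{lem}\label{poisson}
The bundle $\WW_i=\Omega^i_{P_1}\boxtimes\Omega^i_{P_2}$ is a direct summand of $\BB^+$ for even $i$, and of $\BB^-$ for odd $i$.
\end{lem}

\begin{proof}
Let $x_k$ and $y_l$ be local coordinates on $P_1$ and $P_2$, and let $\delta=(\{x_k,y_l\})$ be the matrix of their Poisson brackets. Its $i\times i$ minors define a global map $j_i\colon\WW_i\to\BB$, with image in the $(-1)^i$-eigenspace.

Since $\WW_i$ is simple, the pairing $\langle j_i(-),j_{n-i}(-)\rangle$ is a constant multiple of the wedge product $\WW_i\otimes\WW_{n-i}\to\omega_P$. If the constant were zero, Laplace expansion would give $\operatorname{Tr}(\det\delta\cdot\sigma^n)=0$. But both fibrations are Lagrangian, so $\det\delta\cdot\sigma^n$ is a nonzero constant multiple of $dx_1\wedge\dots\wedge dy_n$, whose trace is nonzero. Hence $j_i$ is a split injection.
\end{proof}

We shall use one more observation. A map between bundles of equal rank on $P$ is an isomorphism as soon as it is one on some slice $\{x\}\times P_2$ and on some slice $P_1\times\{y\}$. Indeed, the divisor of its determinant then has bidegree $(0,0)$. As $\iota$ is the covering involution of $\varphi$, the two fibrations play the same role, and it suffices to treat the first slice.

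\section{Kummer surfaces--the first case}\label{first}

Let $n=2$, so that $W=\C z$.

\begin{proof}[Proof of Theorem \ref{quartic}(1)]
The powers $1,z,z^2,z^3$ give a map $\bigoplus_{k=0}^3\oo(-k,-k)\to\BB^+$. It is an isomorphism on a general slice, because $A/\iota\subset\PP^3$ is a quartic surface that misses the center of the projection to $P_2$. So it is an isomorphism. Thus $D\simeq X/\iota$ is a projectively normal quartic section of the cone.

By Lemma \ref{poisson} and a comparison of ranks, $\BB^-=\WW_1$. Therefore
\[
\mathcal G=\BB^-(1,1)=\Omega^1(1)\boxtimes\Omega^1(1)\subset V_1\otimes V_2\otimes\oo_P .
\]
After scaling, the trace pairing is the determinant form $q_0$ on this tensor product of two rank two bundles. The form $\langle z\,\cdot,\cdot\rangle$ is an element $Q$ of
\[
H^0(\Sym^2\mathcal G^\vee)=(\Sym^2V_1^\vee\otimes\Sym^2V_2^\vee)\oplus(\wedge^2V_1^\vee\otimes\wedge^2V_2^\vee)=\Sym^2(V_1\otimes V_2)^\vee .
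\]
The cokernel of $tq_0-Q|_{\mathcal G}$ is a twist of the anti-invariant part of $\varphi_*\oo_X$. The fixed locus of $\iota$ is a smooth surface. So the corank is one on $D$ outside the branch locus, and two along the branch locus.

It remains to compare with the definition in \cite{IKKR}. Put $U_1=V_1$ and $U_2=V_2^\vee$, and fix volume forms. The graph of $Q$ is a Lagrangian subspace
\[
\bar A\subset(\wedge^2U_1\otimes U_2)\oplus(U_1\otimes\wedge^2U_2).
\]
A point of $\mathcal C_2^\circ$ is a space $U=\langle u_1,u_2,w+tu_3\rangle$, where the $u_i$ are a basis of $U_1$ and $0\ne w\in U_2$. The locus $D_k^{\bar A}$ is defined by $\dim(\bar T_U\cap\bar A)\ge k$, where
\[
\bar T_U=\bigl(\wedge^2U\wedge(U_1\oplus U_2)\bigr)/\wedge^3U_1 .
\]
The projection of $\bar T_U$ to the second summand is the fiber $\langle u_1,u_2\rangle\otimes(w\wedge U_2)$ of $\mathcal G$. Expanding $u_i\wedge(w+tu_3)\wedge w'$ shows that $\bar T_U$ induces on it the form $tq_0$, up to the normalization of $t$. Hence $\bar T_U\cap\bar A\simeq\ker(tq_0-Q|_{\mathcal G})$. At the vertex, $\bar T_{U_1}$ is the first summand, which is transverse to $\bar A$.
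\end{proof}

\begin{rem}\label{converse}
For $n\le3$ the variety $D$ determines $X$, since the complement of the fixed locus is the universal cover of the smooth locus of $D\simeq X/\iota$. For the same reason $D$ has finitely many projective automorphisms. The cone $\mathcal C_2$ has a $26$-dimensional automorphism group, so the quartic sections coming from $\UU_2$ form a family of dimension $19+26=45$. This is the dimension of the space of forms $Q$. Hence the generic $\bar A$ occurs, and we recover \cite[Theorem 0.1]{IKKR}.
\end{rem}

\section{Kummer threefolds--the second case}\label{second}

Let $n=3$. Then $\dim W=4$ and $\VV=V_2\otimes\oo(1)\oplus W\otimes\oo$. By Lemma \ref{curves}, a smooth $C\in|H|$ is a plane quartic. We use the following classical facts about the Kummer threefold $A/\iota\subset\PP^7$, for which see \cite[\S2]{Be}. It is projectively normal and lies on no quadric. A unique quartic is singular along it. It is the whole singular locus of this quartic, and the eight partial derivatives are a basis of the cubics containing it.

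\subsection{Quadrics}
\begin{lem}\label{structure}
Multiplication and Lemma \ref{poisson} give an isomorphism
\[
\oo\oplus W(-1,-1)\oplus\Sym^2W(-2,-2)\oplus\WW_2\xrightarrow{\ \sim\ }\BB^+ .
\]
In particular, for every fiber $X_x$ of $\pi_1$, the map $\Sym^2\VV_x\to H^0(X_x,2h)$ is injective.
\end{lem}

\begin{proof}
Both sides have rank $24$. On a general slice $\{x\}\times P_2$, write $\BB^+=(\Omega^2)^{\oplus3}\oplus\mathcal L$. For $i=1,2$ the groups $H^i(A,2k\Theta)^+$ vanish, except for $H^2(\oo_A)=\C^3$, which comes from the first summand. So $\mathcal L$ splits. We have $h^0(\mathcal L(k))=0,1,8,36$ for $k=-1,0,1,2$. Hence
\[
\mathcal L=\oo\oplus\oo(-1)^{\oplus4}\oplus\oo(-2)^{\oplus10}.
\]
Thus $\mathcal L(2)$ is generated by $H^0(A,4\Theta)^+=\Sym^2H^0(A,2\Theta)$. Our map is therefore onto on the slice, which suffices. The last assertion follows by restricting to any slice and taking sections of the twist by $2$.
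\end{proof}

\subsection{The quartic}
Let $\KK\subset\Sym^3\VV$ be the kernel of the map to $\pi_{1*}\oo(3h)$. It is saturated and reflexive of rank $8$. The sections of $\Sym^4\VV$ whose partial derivatives all lie in $\KK$ form a saturated reflexive subsheaf of rank one, say $\oo(-c)$. It gives a section $\Psi$ of $\Sym^4\VV(c)$ that does not vanish in codimension one, and a map
\[
\partial\Psi\colon\VV^\vee(-c)\to\KK .
\]

\begin{lem}\label{notcone}
The map $\partial\Psi$ is an isomorphism.
\end{lem}

\begin{proof}
It suffices to show that the eight derivatives of $\Psi_x$ are independent for $x$ outside a subset of codimension two. This is known for smooth curves. So we may assume that $\Psi_x\ne0$ and that the plane section of $\bar S$ given by $x$ has one node and no other singularity. The curve $C\subset S$ is then either irreducible with one node, or the union of a smooth curve of genus two and a $(-2)$-curve $R\perp H$ meeting it in two points.

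The fiber $X_x$ is a compactified Jacobian of $C$. It is reduced, and line bundles are dense in it \cite{OS}. In the first case it is irreducible. In the second case $bR$ is odd, so the last coordinate of $v(F|_R)$ lies in $\frac12+\Z$ for a line bundle $F$. Stability allows only the values $\frac12$ and $\frac32$, and $\iota$ exchanges them. In both cases $\varphi(X_x)$ is irreducible.

The $32$ points of $\Pic^0(C)[2]$ extend to line bundles $\lambda$ on the family of curves over a small ball $\Delta\ni x$. They act on $\pi_1^{-1}(\Delta)$ by tensor product, and this action preserves $\oo(h)$. Indeed, let $L$ be a sufficiently ample twisted line bundle on the family of curves and let $E\in S'$. After shrinking $\Delta$, both $E$ and $E\otimes\lambda$ are extensions of $L$ by $L^{-1}$ on this family, so they have the same determinant of cohomology.

Lift five generators to involutions of $\oo(h)$. They generate a finite group acting on $\VV|_\Delta$ and preserving $\Psi$ up to units. All fibers of $\VV|_\Delta$ are isomorphic representations. Over a smooth curve, we get the Schr\"odinger representation restricted to a subgroup of index two of the theta group. So $\VV_x$ is the sum of two non-isomorphic irreducible representations of dimension four.

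The kernel of $\partial\Psi_x$ is a subrepresentation of $\VV_x^\vee$. If it is nonzero, then $\Psi_x$ is a form in four variables, and $\varphi(X_x)$ projects into the singular locus of a quartic surface. An irreducible subset of such a singular locus lies on a quadric: either it lies in a component of degree at most two, or it is a point or a curve of degree at most three. Since $X_x$ is reduced, this contradicts Lemma \ref{structure}.
\end{proof}

On $\PP^3$ we have $\Omega^2(3)\simeq T(-1)$. Multiplication followed by projection to the last summand in Lemma \ref{structure} gives a linear map
\[
m\colon\Sym^3W\to H^0(\WW_2(3,3))\simeq V_1^\vee\otimes V_2^\vee .
\]

\begin{prop}\label{cubics}
We have $c=0$, and $m$ is surjective. The variety $D$ is projectively normal and isomorphic to $X/\iota$.
\end{prop}

\begin{proof}
By Lemma \ref{structure}, the projection $\Sym^3\VV\to\Sym^3W\otimes\oo$ identifies $\KK$ with the kernel of the map
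\[
\Sym^3W\otimes\oo_{P_1}\to T_{P_1}(-1)\otimes V_2^\vee
\]
induced by $m$. This map is generically onto, because $\KK$ has rank $8=20-12$. Hence $c_1(\KK)\ge-4$. Also $c_1(\KK)\le0$, since $\KK$ lies in a trivial bundle. Lemma \ref{notcone} gives $c_1(\KK)=-4-8c$, so $c=0$. Then
\[
\dim\ker m=h^0(\KK)=h^0(\VV^\vee)=4,
\]
and $m$ has rank $16$.

The module $\bigoplus_kH^0(\WW_2(k,k))$ is generated in degree $3$. By Lemma \ref{structure}, the ring $\bigoplus_kH^0(X,kh)^+$ is thus spanned by monomials in $V_1\otimes V_2$ and $W$, and those of degree at most three in $W$ suffice. So this ring is generated in degree one.
\end{proof}

\subsection{The singular locus}\label{singular}
\begin{proof}[Proof of Theorem \ref{quartic}(2)]
Since $c=0$, the section $\Psi$ lies in
\[
H^0(P_1,\Sym^4\VV)=H^0(\mathcal C_3,\oo(4))
\]
and defines a quartic section $Y$. It vanishes on $D$ together with its derivatives along the fibers over $P_1$. As $D\to P_1$ is generically smooth, $Y$ is singular along $D$. Any quartic with this property is a global section of $\oo(-c)=\oo$, so $Y$ is unique. Over a smooth curve $x$, the singular locus of $\Psi_x$ is the Kummer threefold. Hence no other component of the singular locus dominates $P_1$, and by symmetry none dominates $P_2$.

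Now let $X$ be general. By Proposition \ref{cubics} and Lemma \ref{structure}, the space $I_4$ of quartics on the cone that vanish on $D$ has dimension
\[
16\cdot20+35-h^0(\WW_2(4,4))=355-225=130 .
\]
The group of linear automorphisms of the affine cone has dimension $31+16+64=111$. The form $\Psi$ determines $D$. By Remark \ref{converse}, it determines $X$ and has finite stabilizer. So the forms $\Psi$ coming from $\UU_3$ make up a constructible family of dimension $19+111=130$.

Stratify the set of pairs $(\Psi,p)$, where $p\in\mathcal C_3^\circ$ is a singular point of $\Psi=0$. By generic smoothness, for general $\Psi$, each such $p$ follows any arc $\Psi_t$ in the family. Differentiating $\Psi_t(p_t)=0$ shows that every tangent vector $\dot\Psi$ vanishes at $p$. In particular the tangent space lies in $I_4$, so it equals $I_4$. Thus all of $I_4$ vanishes at every singular point $p$.

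Let $p$ lie over $(x,y)\in P$, and let $I$ be the ideal of the fiber of $D$ in the affine $4$-space over $(x,y)$. By the proof of Proposition \ref{cubics}, each quartic monomial in $W$ is the leading term of an element of $I_4$. So $I$ is generated by $I_4$ and by its elements of degree at most three. Taking leading terms identifies the latter with
\[
m^{-1}(x\otimes V_2^\vee+V_1^\vee\otimes y)=m^{-1}(x\otimes V_2^\vee)+m^{-1}(V_1^\vee\otimes y).
\]
The two summands are the fibers of $\KK$ and of its analogue for $\pi_2$. By Lemma \ref{notcone} they are spanned by derivatives of $\Psi$, which vanish at $p$. Hence $p\in D$.
\end{proof}

\section{The construction--linear sections of the Coble quartic}

\begin{proof}[Proof of Theorem \ref{construction}]
Consider pairs $(X,C)$, with $X\in\UU_3$ and $C\in|H|$ smooth. They form a space of pure dimension $19+3=22$. The map $\pi_2|_A$ is finite and surjective, so $\Pi=\PP(V_2)$ is a $\PP^3$ in $|2\Theta|$. It is well defined up to translation by $JC[2]$. We obtain a map $(X,C)\mapsto(C,\Pi)$ to the moduli space $\mathcal R$ of such pairs modulo these translations. The space $\mathcal R$ is irreducible of dimension $6+16=22$. It is unirational, being dominated by a Grassmann bundle over the space of smooth plane quartics. It suffices to show that $(C,\Pi)$ determines $(X,C)$ when $X$ has Picard rank two. For then the space of pairs $(X,C)$ is irreducible and birational to $\mathcal R$.

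In this case $\Pic S=\Z H$. Since $b\not\equiv0,H$, the algebraic part of $\tilde\Lambda$ is $\Z h_1\oplus\Z h_2\oplus\Z v$. Ranks on $S$ and $S'$ are computed by pairing with $h_1$ and $h_2$, so all twisted sheaves on either surface have even rank. In particular the Brauer class $\alpha'$ of $\PP(\EE_p)$ on $S'$ is nonzero. Also $\Pic S'=\Z H'$, so $H'$ is very ample.

By Lemma \ref{restrict}, all $E|_C$ are stable. Thus $\vartheta\colon S'\to\Pi$, which sends $E$ to the theta divisor of $E|_C$, has image in the stable locus $\mathcal Q_C^s$. The class $\alpha'$ is pulled back from $\mathcal Q_C^s$, because $\PP(\EE)|_{C\times S'}$ is pulled back from the universal $\PP^1$-bundle on $C\times\mathcal Q_C^s$.

The image of $\vartheta$ is not a plane, since $\operatorname{Br}(\PP^2)=0$. So $\vartheta$ is the embedding of $S'$ as a quartic surface. If $\Pi\subset\mathcal Q_C$, then the closed set $\Pi\setminus\mathcal Q_C^s$ misses $S'$ and is finite. By purity $\operatorname{Br}(\Pi\cap\mathcal Q_C^s)=0$, which again contradicts $\alpha'\ne0$. Therefore
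\[
S'=\Pi\cap\mathcal Q_C .
\]

So $(C,\Pi)$ determines $S'$, $\alpha'$ and the bundles $\EE_p$, $p\in C$, up to a common twist by a line bundle. All $\EE_p$, $p\in S$, are stable, as there are no twisted sheaves of rank one. Since $\Phi$ is an equivalence, $S$ is their moduli space, and $C\subset S$ is the image of the classifying map. Finally $H=[C]$, and $b$ modulo $2$ is the obstruction class in $H^2(S,\Z/2)$ of the $\PP^1$-bundle $\PP(E)$ given by the universal family. These data determine $X$ by Proposition \ref{moduli}.

The equality $S'=\Pi\cap\mathcal Q_C$ persists for general $(X,C)$. As $H^2(S',\Z)=h_2^\perp/h_2$, Proposition \ref{moduli} applied to $\pi_2$ exhibits $X$ as a moduli space of twisted sheaves on this quartic.
\end{proof}

\section{Higher dimensions}\label{higher}

The next statement completes the proof of Theorem \ref{main}.

\begin{prop}
For $n\ge4$ and every $X\in\UU_n$, the variety $D$ is not projectively normal.
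\end{prop}

\begin{proof}
We compute $h^0(X,2h)^+$ by degeneration. Let $\mathcal D$ be the component of the period domain of $\langle v,h_1,h_2\rangle^\perp$ that contains the period of $X$. By Remark \ref{exist} and (T), the points of $\mathcal D$ where (W) holds correspond to members of $\UU_n$. They form the complement of countably many hyperplanes, which is connected. So $h^0(2h)^+$ is constant there.

The classes $H$ and $b$ are independent modulo $2$ and lie in a summand $U^{\oplus2}$ of $H^2(S,\Z)$. Choose $e$ in this summand with $eH=1$ and $eb$ even, and add a vector of a third copy of $U$ to get $e^2=0$. Then $(0,e,0)\in\tilde\Lambda$ is isotropic, is orthogonal to $h_1,h_2$, and has product one with $v$. A very general point of $\mathcal D$ orthogonal to it is the period of $S_0^{[n]}$. Here $S_0$ is a $K3$ double cover of $\PP^1\times\PP^1$, and $h_1,h_2$ come from the two rulings.

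Take a general deformation of $(S_0^{[n]},h_1,h_2)$ over a small disc, and contract it by multiples of $h$. The higher cohomology of these multiples vanishes. So we get a normal total space with central fiber $\Sym^nS_0$, whose very general fiber is in $\UU_n$. The relative map given by $|h|$ is finite, and has degree two by Proposition \ref{two}. Hence $\iota$ extends to the total space.

On $\Sym^nS_0$ it is a nontrivial automorphism over $P$. Such an automorphism lifts to an automorphism of $S_0^n$ normalizing the symmetric group, so it is induced by an automorphism of $S_0$. This must be the covering involution. On the central fiber $H^0(2h)=\Sym^nH^0(S_0,\oo(2,2))$, and $H^0(S_0,\oo(2,2))$ has even part of dimension $9$ and odd part of dimension $1$. Consequently
\[
h^0(X,2h)^+=\sum_{0\le 2k\le n}\binom{n-2k+8}{8}\ \ge\ \binom{n+8}{8}+\binom{n+6}{8}.
\]
With $w=\binom{n+1}{3}$, the space of quadrics on $\mathcal C_n$ has dimension $\binom{n+2}{2}^2+(n+1)^2w+\binom{w+1}{2}$. The lower bound above exceeds this by
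\[
10\binom n4+31\binom n5+33\binom n6+14\binom n7+2\binom n8>0 .
\]
If $D$ were projectively normal, it would equal $X/\iota$, and the quadrics would span $H^0(X,2h)^+$.
\end{proof}

\begin{rem}\label{gentype}
The map $X\mapsto(S,H)$ has finite fibers by Proposition \ref{moduli}. So each component of $\UU_n$ is a generically finite cover of the moduli space of polarized $K3$ surfaces of degree $2n-2$. By \cite{GHS}, it is of general type for $n\ge63$.
\end{rem}

\end{document}
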